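\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Sharp kernel bounds and pointwise regularity for anisotropic
nonlocal diffusion with singular forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_tu+\cL u=\cL f$ for an arbitrary nondegenerate
symmetric stable operator $\cL$. We determine its heat kernel up to
multiplicative constants, and show that every derivative of the kernel is
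dominated pointwise by the kernel, as conjectured by de Pablo, Quir\'os and
Rodr\'{\i}guez. Their H\"older regularity theorem then holds with no condition
on the spectral measure. We strengthen it to a pointwise inequality and to a
local estimate with optimal tail, for data that may be unbounded and merely
measurable in time. We also identify the optimal class of initial data.
\end{abstract}

\noindent\textit{Mathematics Subject Classification.} 35R11, 35B65, 35K08,
60G52.

\noindent\textit{Keywords and phrases.} Stable operators, singular spectral
measures, two-sided heat kernel bounds, singular forcing, H\"older regularity.

\section{Introduction and main results}

This paper is concerned with the solvability and the regularity theory of the
Cauchy problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\partial_tu+\cL u=\cL f\quad&\text{in }Q_T:=\R^N\times(0,T),\\[2mm]
u(\cdot,0)=u_0&\text{in }\R^N,
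\end{array}\right.
\end{equation}
where $0<T<\infty$ and $f=f(x,t)$ is in general too rough for $\cL f$ to be a
function. The diffusion is given by a symmetric stable operator of order
$\sigma\in(0,2)$,
\[
\cL u(x)=\int_{\R^N}\Big(u(x)-\frac{u(x+y)+u(x-y)}2\Big)\,d\nu(y),\qquad
d\nu(r\theta)=\frac{dr}{r^{1+\sigma}}\,d\mu(\theta).
\]
All we ask of the spectral measure $\mu\ge0$ is
\begin{equation}\label{ell}
\mu(\Sph)=\Lambda<\infty,\qquad
\inf_{|e|=1}\int_{\Sph}|e\cdot\theta|^\sigma\,d\mu(\theta)\ge\lambda>0.
\end{equation}
We write $P_t(x)=P(x,t)=t^{-N/\sigma}\Phi(xt^{-1/\sigma})$ for the heat kernel.
The natural candidate for a solution is
\begin{equation}\label{duhamel}
u=P_t*u_0+v,\qquad v(x,t)=\int_0^t\big(\cL P_s*f(\cdot,t-s)\big)(x)\,ds.
\end{equation}
The first term is smooth for $t>0$, so the question of regularity concerns $v$.
It is measured with the seminorms
\[
[v]_{\alpha;E}=\sup_{Y_1\ne Y_2\in E}
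\frac{|v(Y_1)-v(Y_2)|}{|Y_1-Y_2|_\sigma^\alpha},\qquad
|(x,t)|_\sigma=\big(|x|^2+|t|^{2/\sigma}\big)^{1/2},
\]
which define the spaces $C^\alpha_\sigma(E)$.

De Pablo, Quir\'os and Rodr\'{\i}guez \cite{PQR}, extending the isotropic
theory of \cite{VPQR}, proved that $v\in C^\alpha_\sigma$ whenever
$f\in C^\alpha_\sigma\cap L^\infty$ and $0<\alpha<\min\{\beta,\sigma,1\}$,
under the hypothesis
\begin{equation}\label{hyp}
\int_{\Sph}|\cL\Phi(r\theta)-\cL\Phi(r\theta-z)|\,d\theta\le C|z|\,r^{-N-\beta},
\qquad |z|\le1\le r.
\end{equation}
They checked \eqref{hyp} in two situations. One is that of measures with
$\mu(B_r(\theta))\le Cr^{d-1}$ for some $d>N-\sigma$, where
$\beta=\sigma+d-N$. The other is that of sums of fractional Laplacians acting
on separate groups of variables, such as
\begin{equation}\label{sum}
\cL=\sum_{j=1}^N(-\partial^2_{x_j})^{\sigma/2},\qquad\text{for which}\quad
\Phi(x)\asymp\prod_{j=1}^N(1+|x_j|)^{-1-\sigma}.
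\end{equation}
For these sums the product form of $\Phi$ gives
\begin{equation}\label{conj}
|\nabla\Phi|+|\cL\Phi|+|\nabla\cL\Phi|\le C\Phi,
\end{equation}
and $\beta=\sigma$. They conjectured that \eqref{conj} holds for every spectral
measure. We prove this conjecture, and use it to obtain sharp forms of their
existence and regularity theorems under \eqref{ell} alone.

Our weight will be the profile itself. Put $L_\Phi=L^1(\R^N,\Phi\,dx)$ and
$X_T=L^1((0,T);L_\Phi)$. Given $f\in X_T$ and a Radon measure $u_0$, we call
$u\in X_T$ a \emph{very weak solution} of \eqref{main} if
\begin{equation}\label{weak}
\int_{Q_T}u\,(\partial_t\zeta-\cL\zeta)+\int_{Q_T}f\,\cL\zeta
+\int_{\R^N}\zeta(\cdot,0)\,du_0=0
\end{equation}
for all $\zeta\in C_c^\infty(\R^N\times[0,T))$. The integrals converge by
Lemma~\ref{lem:op} below. The weight $(1+|x|)^{-N-\sigma}$ of \cite{PQR} cannot
be used for general $\mu$: along an atom, $\cL\zeta$ may be of order
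$|x|^{-1-\sigma}$.

The smoothness of $f$ at a point $Y=(x,t)$ enters only through its mean
oscillation in space,
\[
\omega_f(Y,s)=\inf_{b\in\R}\int_{\R^N}P(y,s)\,|f(x-y,t-s)-b|\,dy,\qquad 0<s<t,
\]
and the associated quantities
\[
\cD f(Y)=\int_0^t\omega_f(Y,s)\,\frac{ds}s,\qquad
\cN_\alpha f(Y)=\sup_{0<s<t}s^{-\alpha/\sigma}\omega_f(Y,s).
\]
A Dini condition is enough for well-posedness.

\begin{Theorem}\label{th:exist}
Let $u_0$ be a signed Radon measure with $\int\Phi\,d|u_0|<\infty$, and assume
that $f,\,\cD f\in X_T$. Then \eqref{duhamel} is the only very weak solution of
\eqref{main}, and $|v|\le C\,\cD f$.
\end{Theorem}

The condition on $u_0$ is necessary for nonnegative solutions with $f=0$; see
Theorem~\ref{th:widder}. We come to the main regularity result.

\begin{Theorem}\label{th:reg}
Let $0<\alpha<\min\{\sigma,1\}$ and $f\in X_T$. The following hold with
$C=C(N,\sigma,\lambda,\Lambda,\alpha)$.

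{\rm(i)} At any two points of $Q_T$ where $\cN_\alpha f$ is finite,
\[
|v(Y_1)-v(Y_2)|\le C\,|Y_1-Y_2|_\sigma^\alpha\,
\big(\cN_\alpha f(Y_1)+\cN_\alpha f(Y_2)\big).
\]

{\rm(ii)} Let $R=T^{1/\sigma}$, $Z(x)=B_R(x)\times(0,T)$ and
\[
w(y)=\sup_{0<t<T}\Big(\sup_{B_R(y)}|f(\cdot,t)|
+R^\alpha[f(\cdot,t)]_{C^\alpha(B_R(y))}\Big).
\]
If $w\in L_\Phi$, then $\cD f\in X_T$ and, for every $x\in\R^N$,
\begin{equation}\label{local}
\sup_{Z(x)}|v|+R^\alpha[v]_{\alpha;Z(x)}\le C\int_{\R^N}P(x-y,T)\,w(y)\,dy.
\end{equation}

{\rm(iii)} If $\sup_t[f(\cdot,t)]_{C^\alpha(\R^N)}<\infty$, then $\cD f$ is
bounded and
\[
[v]_{\alpha;Q_T}\le C\sup_{0<t<T}[f(\cdot,t)]_{C^\alpha(\R^N)}.
\]
\end{Theorem}

Neither the kernel in \eqref{local} nor the range of $\alpha$ can be improved;
see Section~\ref{sec:sharp}. For the operator \eqref{sum}, part (ii) admits
data whose local norms grow like $\prod_j(1+|x_j|)^q$ with $q<\sigma$, hence
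like $|x|^{Nq}$ along the diagonals.

Part (iii) already contains the regularity theorem of \cite{PQR}, without
\eqref{hyp}. It is not where the novelty lies. Schauder estimates in terms of
global unweighted norms are known for general stable operators, by blow-up
\cite{FR}, by integrated kernel bounds \cite{CMP}, and by Littlewood--Paley
theory \cite{HWW,LZ}, and (iii) is within reach of such methods. Parts (i) and
(ii) say how much each region of space contributes to the regularity of the
solution at a given place. They rest on the following description of the
kernel, which is the core of the paper.

Let $\bar\nu$ be the image of the measure
$(1+|r|)^{-1-\sigma}\,dr\,d\mu(\theta)$ on $\R\times\Sph$ under the map
$(r,\theta)\mapsto r\theta$, and let $\bar\nu^{*N}$ be its $N$-fold convolution.

\begin{Theorem}\label{th:kernel}
For every integer $k\ge0$ and every multi-index $\gamma$,
\begin{equation}\label{deriv}
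|\partial_t^kD^\gamma P(x,t)|=|\cL^kD^\gamma P(x,t)|
\le C\,t^{-k-|\gamma|/\sigma}P(x,t),\qquad x\in\R^N,\ t>0.
\end{equation}
Moreover,
\begin{equation}\label{twosided}
C^{-1}\,\bar\nu^{*N}(B_1(x))\le\Phi(x)\le C\,\bar\nu^{*N}(B_1(x)),
\qquad x\in\R^N.
\end{equation}
The constants depend only on $N,\sigma,\lambda,\Lambda$ and, in \eqref{deriv},
on $k,\gamma$.
\end{Theorem}

\begin{Corollary}\label{cor:average}
For all $k$, $\gamma$ and $r\ge1$,
\[
\int_{\Sph}\sup_{|z|\le1}|\cL^kD^\gamma\Phi(r\theta+z)|\,d\theta
\le Cr^{-N-\sigma}.
\]
In particular, \eqref{hyp} always holds with $\beta=\sigma$.
\end{Corollary}

The corollary confirms a second prediction of \cite{PQR}, namely that the
spherical means of $|\cL^k\Phi|$ decay at the critical rate. The estimates of
G{\l}owacki \cite{Gl} give $r^{-N-\beta}$ for each $\beta<\sigma$.

The study of anisotropic stable densities goes back to Pruitt and Taylor
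\cite{PT}, who found the decay of the spherical means of $\Phi$. Hiraba
\cite{Hi} and Watanabe \cite{Wa} obtained orders of decay for finitely
supported, absolutely continuous and mixed spectral measures. Bounds in terms
of the dimension of $\mu$ are given in \cite{BS,Wa}, and in \cite{BSK} for the
derivatives. Counting the jumps needed to reach a distant set is an idea
present in \cite{Hi,Wa} and in the work of Pal\"o Forsstr\"om and Steif
\cite{FS}. To our knowledge, neither \eqref{conj} nor matching upper and lower
bounds, uniform in $x$, were known for a general spectral measure.

Formula \eqref{twosided} says that $N$ jumps always suffice. By \eqref{sum},
fewer do not. To prove it we write $\Phi$ as an average of Gaussians, following
the conditionally Gaussian form of LePage's series; see \cite[Chapter~3]{ST}.
The covariance matrix is a sum of rank-one matrices, one per jump. We keep the
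$N$ jumps that span the largest volume, the device used in the proof of
Auerbach's lemma, and stretch them until they dominate the rest. By homogeneity
the cost of this is polynomial in the number of large jumps, which is a Poisson
variable.

\medskip

\noindent\textsc{Organization of the paper.} Theorem~\ref{th:kernel} and its
corollary are proved in Section~\ref{sec:kernel}. Section~\ref{sec:hom} treats
the case $f=0$, including a description of all nonnegative solutions.
Section~\ref{sec:forcing} contains the proofs of Theorems~\ref{th:exist}
and~\ref{th:reg} and the examples showing optimality. Positive constants $c,C$
depend only on $N,\sigma,\lambda,\Lambda$ and on the fixed indices
$k,\gamma,\alpha$, unless we say otherwise. The symbol $\asymp$ denotes
comparability with such constants.

\section{Properties of the heat kernel}\label{sec:kernel}

\subsection{A Gaussian representation}

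We have $\widehat{P_t}=e^{-tm}$, where
\[
m(\xi)=\int(1-\cos(\xi\cdot y))\,d\nu(y)
=c_\sigma\int_{\Sph}|\xi\cdot\theta|^\sigma\,d\mu(\theta)\asymp|\xi|^\sigma.
\]
The integral $\int_0^\infty(1-e^{-r^2\tau^2/2})r^{-1-\sigma}dr$ is a positive
multiple of $|\tau|^\sigma$. Hence, for some $\kappa=\kappa(\sigma)>0$,
\[
m(\xi)=\kappa\int\big(1-e^{-(\xi\cdot y)^2/2}\big)\,d\nu(y).
\]
Let $\Pi$ be a Poisson point process with intensity $\kappa\nu$, and set
\[
A=\sum_{y\in\Pi}y\otimes y,\qquad S=\sum_{y\in\Pi,\ |y|\le1}y\otimes y.
\]
The sums converge almost surely, since $\int\min\{1,|y|^2\}\,d\nu<\infty$. The
exponential formula for Poisson processes gives
\begin{equation}\label{laplace}
\E\,e^{-\xi\cdot A\xi/2}=e^{-m(\xi)}.
\end{equation}

\begin{Lemma}\label{lem:small}
The matrix $S$ is almost surely invertible, and
$\ell=\max\{\|S\|,\|S^{-1}\|\}\ge1$ satisfies $\E\,\ell^p\le C_p$ for every
$p>0$.
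\end{Lemma}

\noindent{\it Proof.} The moments of $\|S\|$ are controlled by
\[
\E\,e^{\operatorname{tr}S}
=\exp\Big(\kappa\int_{|y|\le1}(e^{|y|^2}-1)\,d\nu(y)\Big)\le C.
\]
As $\nu(\{|y|>1\})=\Lambda/\sigma$, we also have
$\E\,e^{-\xi\cdot S\xi/2}\le e^{\kappa\Lambda/\sigma-m(\xi)}
\le Ce^{-c|\xi|^\sigma}$. Therefore
\[
W=\int_{\R^N}|\xi|^{4p}e^{-\xi\cdot S\xi/2}\,d\xi
\]
satisfies $\E W\le C_p$. In particular $W<\infty$ almost surely, which forces
$S$ to be invertible. Diagonalize $S$, and bound $|\xi|$ from below by the
modulus of the coordinate with the least eigenvalue. This gives
\[
W\ge c_p(\det S)^{-1/2}\|S^{-1}\|^{2p}\ge c_p\|S\|^{-N/2}\|S^{-1}\|^{2p}.
\]
By the Cauchy--Schwarz inequality,
$\E\|S^{-1}\|^p\le C_p(\E W)^{1/2}(\E\|S\|^{N/2})^{1/2}\le C_p$. \qed

For a positive definite matrix $U$ let
\[
G_U(x)=(2\pi)^{-N/2}(\det U)^{-1/2}e^{-x\cdot U^{-1}x/2}.
\]
Matrices are ordered as quadratic forms. Comparing the determinants and the
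exponents separately, we get
\begin{equation}\label{compare}
U\le U'\le KU\quad\Longrightarrow\quad G_U\le K^{N/2}G_{U'}.
\end{equation}
By \eqref{laplace} and the homogeneity of $m$,
\begin{equation}\label{mixture}
P(x,t)=\E\,G_{t^{2/\sigma}A}(x).
\end{equation}
This holds at every point: both sides are continuous, the right one because
$G_A\le\ell^{N/2}$. In particular $\Phi$ is positive, even, and nonincreasing
along rays from the origin.

Let $\nu_1=(\sigma/\Lambda)\one_{\{|y|>1\}}\nu$. Under this probability
measure, $|y|$ and $y/|y|$ are independent, with laws $\sigma r^{-1-\sigma}dr$
on $(1,\infty)$ and $\mu/\Lambda$. Take independent vectors $y_1,y_2,\dots$
with law $\nu_1$. For a finite set of indices $J$ and an integer $n\ge0$ put
\[
V_J=\sum_{j\in J}y_j\otimes y_j,\qquad M_n=I+V_{\{1,\dots,n\}},\qquad
V=V_{\{1,\dots,N\}}.
\]
We may realize $A$ as $S+V_{\{1,\dots,\mathsf n\}}$, where $\mathsf n$ is a
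Poisson variable of mean $\kappa\Lambda/\sigma$ and $S$, $\mathsf n$, $(y_j)$
are independent. Then
\begin{equation}\label{sandwich}
\ell^{-1}M_{\mathsf n}\le A\le\ell M_{\mathsf n}.
\end{equation}

\subsection{Reduction to $N$ jumps}

Everything will be compared with the function
\[
H(x)=\E\big[G_V(x)\one_{\{V\ge I\}}\big],
\]
which involves exactly $N$ jumps.

\begin{Proposition}\label{pro:key}
For every integer $n\ge0$ and every $K\ge1$,
\[
\E\,G_{KM_n}(x)\le C(n+1)^{3N}K^{N\sigma/2}H(x),\qquad x\in\R^N,
\]
with $C$ independent of $n$ and $K$.
\end{Proposition}

\noindent{\it Proof.} (i) \emph{The identity is replaced by $N$ new jumps.}
Define $\eta$ by $\eta^\sigma=\lambda/(2\Lambda)$. For a unit vector $e$,
\eqref{ell} gives $\lambda\le\eta^\sigma\Lambda+\mu(\{|e\cdot\theta|\ge\eta\})$,
so the last set has measure at least $\lambda/2$. Thus, for any proper linear
subspace $F$ of $\R^N$,
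\[
\nu_1\big(\{|y|\le2,\ \operatorname{dist}(y,F)\ge\eta\}\big)
\ge p_0:=(1-2^{-\sigma})\frac{\lambda}{2\Lambda}.
\]
Let $J_0=\{n+1,\dots,n+N\}$. Apply this bound successively to the vectors
$y_j$, $j\in J_0$, with $F$ the span of the earlier vectors of this family. We
find that the event
\[
\Omega_0=\big\{|y_j|\le2\text{ for all }j\in J_0,\quad
|\det(y_j)_{j\in J_0}|\ge\eta^N\big\}
\]
has probability at least $p_0^N$. It is independent of $M_n$. On $\Omega_0$ the
matrix $V_{J_0}$ has trace at most $4N$ and determinant at least $\eta^{2N}$,
whence
\begin{equation}\label{VJ0}
cI\le V_{J_0}\le4NI.
\end{equation}

\noindent(ii) \emph{A basis of maximal volume.} On $\Omega_0$, choose
$J\subset\{1,\dots,n+N\}$ with $N$ elements so that $|\det(y_j)_{j\in J}|$ is
as large as possible. The maximum is positive. By Cramer's rule, each $y_i$
with $i\le n+N$ is a linear combination of the $y_j$, $j\in J$, with
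coefficients in $[-1,1]$. Hence
$(\xi\cdot y_i)^2\le N\sum_{j\in J}(\xi\cdot y_j)^2$ for all $\xi$, that is,
$y_i\otimes y_i\le NV_J$. Together with \eqref{VJ0} this yields, for a constant
$C_0\ge1$,
\[
M_n\le C_0(n+1)V_J,\qquad V_J\le V_{\{1,\dots,n\}}+V_{J_0}\le4NM_n.
\]
Let $\rho\ge1$ be the deterministic number given by $\rho^2=C_0(n+1)K$. Then
\[
I\le KM_n\le\rho^2V_J\le4NC_0(n+1)\,KM_n.
\]
We use \eqref{compare}, and remove the randomness of $J$ by summing over all
subsets of $\{1,\dots,n+N\}$ with $N$ elements:
\begin{equation}\label{union}
\one_{\Omega_0}G_{KM_n}(x)\le C(n+1)^{N/2}\sum_{\#J=N}
G_{\rho^2V_J}(x)\one_{\{\rho^2V_J\ge I\}}.
\end{equation}

\noindent(iii) \emph{The cost of stretching.} The law of $\rho y_j$ is
$\rho^\sigma\one_{\{|y|>\rho\}}\nu_1\le\rho^\sigma\nu_1$. Consequently each
term of the sum in \eqref{union} has expectation at most $\rho^{N\sigma}H(x)$.
Taking expectations,
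\[
p_0^N\,\E\,G_{KM_n}(x)\le C(n+1)^{N/2}\binom{n+N}{N}
\big(C_0(n+1)K\big)^{N\sigma/2}H(x).
\]
Since $\binom{n+N}N\le(n+1)^N$ and $\sigma<2$, the result follows. \qed

\subsection{Pointwise estimates}

\noindent{\it Proof of Theorem~\ref{th:kernel}.} By Lemma~\ref{lem:small}
there is $C_1$ such that $\|S\|\le C_1$ with probability at least $1/2$. On the
event $\{\|S\|\le C_1,\ \mathsf n=N,\ V\ge I\}$ we have $V\le A\le(1+C_1)V$, so
$G_V\le CG_A$ by \eqref{compare}. Independence and \eqref{mixture} give
\begin{equation}\label{lower}
H\le C\Phi.
\end{equation}

Next write $G_{t^{2/\sigma}A}(x)=(\det A)^{-1/2}G_{t^{2/\sigma}I}(z)$, with
$z=A^{-1/2}x$. For $1/2\le t^{2/\sigma}\le3/2$, each derivative of
$G_{t^{2/\sigma}I}(z)$ in $(z,t)$ is bounded by a polynomial in $|z|$ times
$e^{-|z|^2/3}$, and so by $CG_{2I}(z)$. By \eqref{sandwich},
$\|A^{-1/2}\|\le\ell^{1/2}$ and $2A\le2\ell M_{\mathsf n}\le\ell^2\,2A$. Hence,
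for these $t$,
\[
|\partial_t^kD^\gamma G_{t^{2/\sigma}A}|\le C\ell^{|\gamma|/2}G_{2A}
\le C\ell^{N+|\gamma|/2}G_{2\ell M_{\mathsf n}}.
\]
The right-hand side is at most $C\ell^{N+|\gamma|/2}$, so \eqref{mixture} may
be differentiated under the expectation. We condition on $(S,\mathsf n)$ and
apply Proposition~\ref{pro:key} with $K=2\ell$:
\begin{equation}\label{upper}
|\partial_t^kD^\gamma P(x,1)|
\le C\,\E\big[\ell^{N+|\gamma|/2+N\sigma/2}\big]\,
\E\big[(\mathsf n+1)^{3N}\big]\,H(x)\le CH(x).
\end{equation}
In view of \eqref{lower}, this proves \eqref{deriv} for $t=1$, and by scaling
for all $t$. The equality in \eqref{deriv} comes from $\partial_tP=-\cL P$.

Integrating the bounds $|\nabla\log P|\le Ct^{-1/\sigma}$ and
$|\partial_t\log P|\le C/t$, we obtain
\begin{equation}\label{slow}
P(x+y,s)\le e^{C|y|t^{-1/\sigma}}\max\Big\{\frac st,\frac ts\Big\}^{C}P(x,t),
\qquad x,y\in\R^N,\quad s,t>0.
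\end{equation}

We turn to \eqref{twosided}. Let $g_1,g_2,\dots$ be standard normal variables,
independent of each other and of the $y_j$, and let $\tilde\nu$ be the law of
$g_1y_1$. The variable $g_1|y_1|$ is independent of $y_1/|y_1|$ and has density
\[
\frac{\sigma}{\sqrt{2\pi}}\int_1^\infty e^{-r^2/(2\tau^2)}\tau^{-2-\sigma}\,d\tau
\asymp(1+|r|)^{-1-\sigma},\qquad r\in\R.
\]
Thus $c\bar\nu\le\tilde\nu\le C\bar\nu$. Given the $y_j$, the sum
$g_1y_1+\dots+g_ny_n$ is a centered Gaussian vector with covariance
$V_{\{1,\dots,n\}}$. It follows that
\[
H\,dx\le\tilde\nu^{*N}\quad\text{as measures},\qquad
G_I*\tilde\nu^{*n}=\E\,G_{M_n}.
\]
Now $\Phi\asymp H$ by \eqref{lower} and \eqref{upper}. Using \eqref{slow} in
the first inequality and Proposition~\ref{pro:key} in the last one, we arrive at
\begin{equation}\label{chain}
\Phi(x)\le C\int_{B_1(x)}H\le C\,\tilde\nu^{*N}(B_1(x))
\le C\,G_I*\tilde\nu^{*N}(x)\le C\Phi(x).
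\end{equation}
This proves \eqref{twosided}. \qed

\noindent\emph{Remark.} The symmetry of the operator cannot be dropped. A
one-sided stable density on the line with $\sigma<1$ vanishes on a half-line,
so it does not satisfy $|\Phi'|\le C\Phi$.

\medskip

Since $1-\widehat\Phi(\xi)\le C|\xi|^\sigma$, the usual truncation inequality
for characteristic functions gives $\int_{|x|>r}\Phi\le Cr^{-\sigma}$. In
particular,
\begin{equation}\label{moment}
\int_{\R^N}|y|^\alpha P(y,s)\,dy\le Cs^{\alpha/\sigma},\qquad0<\alpha<\sigma.
\end{equation}

\noindent{\it Proof of Corollary~\ref{cor:average}.} By \eqref{deriv} and
\eqref{slow} the integrand is at most $C\Phi(r\theta)$. It remains to use the
bound of \cite{PT} for the spherical means, which also follows from
monotonicity along rays:
\[
r^N\int_{\Sph}\Phi(r\theta)\,d\theta\le C\int_{r/2<|x|<r}\Phi\le Cr^{-\sigma}.
\]
The case $k=|\gamma|=1$ and the mean value theorem give \eqref{hyp}. \qed

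The next lemma is what makes $\Phi$ a suitable weight.

\begin{Lemma}\label{lem:op}
{\rm(a)} If $\varphi\in C^2(\R^N)$ and $|\varphi|+|D^2\varphi|\le\Phi$, then
$|\cL\varphi|\le C\Phi$.

{\rm(b)} If $|z|\ge1/4$ and $0<s\le1$, then
$\int_{B_{1/8}(z)}P(y,s)\,dy\le Cs\,\Phi(z)$.
\end{Lemma}

\noindent{\it Proof.} (a) For $|y|\le1$ the second difference of $\varphi$ at
$x$ is at most $C|y|^2\Phi(x)$ in absolute value, by \eqref{slow}. On
$\{|y|>1\}$ both $\nu$ and its reflection are dominated by $C\tilde\nu$. The
contribution of this region is therefore at most
$C\Phi+C\tilde\nu*\Phi$. By \eqref{chain} and Proposition~\ref{pro:key},
\[
\tilde\nu*\Phi\le C\,G_I*\tilde\nu^{*(N+1)}=C\,\E\,G_{M_{N+1}}\le C\Phi.
\]

(b) Fix $0\le\varphi\in C_c^\infty(B_{1/4})$ with $\varphi=1$ on $B_{1/8}$.
By (a), $|\cL\varphi|\le C\Phi$. Since $\varphi(z)=0$, the integral to be
estimated is at most
\[
P_s*\varphi(z)=-\int_0^sP_\tau*\cL\varphi(z)\,d\tau
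\le C\int_0^sP(z,1+\tau)\,d\tau\le Cs\,\Phi(z).
\]
\qed

\section{The homogeneous problem}\label{sec:hom}

For the fractional Laplacian the results of this section are due to
\cite{BPSV,BSV}; for the Li--Yau inequality in that case see \cite{WZ}.
Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek \cite{GQSV} developed a Widder
theory in the space weighted by $P_1$, under structural conditions on the heat
kernel. They verified these for L\'evy kernels comparable to certain radial
ones, and for sums of such operators acting on separate variables. We follow
the scheme of those papers, which Section~\ref{sec:kernel} makes available for
every spectral measure.

We will use repeatedly the following consequence of \eqref{slow}:
\begin{equation}\label{weight}
P_t*\Phi=P_{1+t}\le C_T\Phi,\qquad0<t\le T.
\end{equation}

\begin{Theorem}\label{th:hom}
If $f=0$ and $\int\Phi\,d|u_0|<\infty$, then $u=P_t*u_0$ is the only very weak
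solution of \eqref{main}. It is smooth for $t>0$, and
\begin{equation}\label{smoothing}
|\partial_t^kD^\gamma u|\le Ct^{-k-|\gamma|/\sigma}P_t*|u_0|.
\end{equation}
\end{Theorem}

\noindent{\it Proof.} By \eqref{weight}, $u\in X_T$. For $(x,t)$ in a compact
subset of $Q_T$, \eqref{deriv} and \eqref{slow} bound each derivative of
$P(x-y,t)$ by a multiple of $\Phi(y)$. We may thus differentiate under the
integral sign, and \eqref{smoothing} follows. For a test function $\zeta$,
\[
P_t*(\partial_t\zeta-\cL\zeta)(\cdot,t)=\partial_t\big(P_t*\zeta(\cdot,t)\big).
\]
Integrating with respect to $dt\,du_0$ gives \eqref{weak}. Fubini's theorem
applies by Lemma~\ref{lem:op}(a) and \eqref{weight}.

For uniqueness we argue by duality, as in \cite{BPSV,PQR}. Let $u\in X_T$ be a
solution with zero data. Given $F\in C_c^\infty(Q_T)$, extended by zero, put
\[
\varphi(\cdot,t)=-\int_0^\infty P_s*F(\cdot,t+s)\,ds.
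\]
This smooth function vanishes for $t$ near $T$ and satisfies
$\partial_t\varphi-\cL\varphi=F$. Placing the derivatives on $F$ and using
\eqref{weight}, we see that $\varphi$ and each of its derivatives are bounded
by multiples of $\Phi$.

Let $\zeta_j=\chi(x/j)\varphi$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ near
the origin. Then $\partial_t\zeta_j-\cL\zeta_j\to F$ pointwise. By
Lemma~\ref{lem:op}(a) these functions are bounded by a multiple of $\Phi$,
uniformly in $j\ge1$. Dominated convergence in \eqref{weak} gives
$\int uF=0$, and hence $u=0$. \qed

For nonnegative solutions nothing has to be assumed about growth or initial
values, beyond what is needed to write the equation.

\begin{Theorem}\label{th:widder}
Let $u\ge0$. Assume that $u$ and
$\int_{|y|>1}(u(x+y,t)+u(x-y,t))\,d\nu(y)$ belong to $L^1_{\rm loc}(Q_T)$, and
that $\int u(\partial_t\zeta-\cL\zeta)=0$ for all $\zeta\in C_c^\infty(Q_T)$.
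Then $u=P_t*u_0$ almost everywhere, for a Radon measure $u_0\ge0$ with
$\int\Phi\,du_0<\infty$. This representative satisfies
\begin{equation}\label{liyau}
|\partial_t^kD^\gamma u|\le Ct^{-k-|\gamma|/\sigma}u,\qquad
u(x,t)\ge c\,\Phi\big((x-y)t^{-1/\sigma}\big)\,u(y,t).
\end{equation}
\end{Theorem}

\noindent{\it Proof.} Let $u_\varepsilon\ge0$ be a mollification of $u$ in
space and time, with radius $\varepsilon$. It solves the equation pointwise for
$\varepsilon<t<T-\varepsilon$. Take $\varepsilon<\tau<t_1<T-\varepsilon$,
$\delta>0$, and $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$. On
$\R^N\times[\tau,t_1]$ consider
\[
z=u_\varepsilon-P_{t-\tau}*\big(\chi u_\varepsilon(\cdot,\tau)\big)
+\delta(t-\tau).
\]
We have $z(\cdot,\tau)\ge0$, and $\liminf_{|x|\to\infty}z\ge0$ uniformly in
$t$. If $z$ were negative somewhere, it would attain its minimum at a point
with $t>\tau$. There $\partial_tz+\cL z\le0$, whereas this expression equals
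$\delta$. So $z\ge0$. Letting $\delta\to0$ and $\chi\uparrow1$, we obtain
$u_\varepsilon(\cdot,t)\ge P_{t-\tau}*u_\varepsilon(\cdot,\tau)$.

Fix $0<T_0<T_1<T_2<T$ and integrate this inequality over $B_1\times(T_1,T_2)$.
By \eqref{slow}, with a constant depending also on these times,
\[
\int u_\varepsilon(y,\tau)\Phi(y)\,dy
\le C\int_{T_1}^{T_2}\!\int_{B_1}u_\varepsilon,\qquad\varepsilon<\tau<T_0.
\]
The right-hand side stays bounded as $\varepsilon\to0$. By Fatou's lemma,
$\int u(y,\tau)\Phi(y)\,dy$ is essentially bounded on $(0,T_0)$.

For $\psi\in C_c^\infty(\R^N)$ the function $t\mapsto\int u\psi$ has weak
derivative $-\int u\,\cL\psi$, which is bounded on $(0,T_0)$ by
Lemma~\ref{lem:op}(a). It therefore has an essential limit as $t\to0$. These
limits define a positive distribution, that is, a Radon measure $u_0\ge0$.
Taking $\psi\uparrow\Phi$ shows that $\int\Phi\,du_0<\infty$.

Now let $\zeta\in C_c^\infty(\R^N\times[0,T_0))$. Test the equation with
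$\zeta\,\phi(t/\delta)$, where $\phi$ is smooth, vanishes near $0$ and equals
$1$ on $[1,\infty)$, and let $\delta\to0$. Since $|\zeta(x,t)-\zeta(x,0)|$ is
bounded by a multiple of $t\Phi(x)$, we get \eqref{weak} with $f=0$. By
Theorem~\ref{th:hom}, $u=P_t*u_0$ in $Q_{T_0}$, and $T_0<T$ is arbitrary.

The first inequality in \eqref{liyau} is \eqref{smoothing}. For the second,
restrict the integral in $u(x,t)=\int P(x-y',t/2)u(y',t/2)\,dy'$ to
$|y'-y|<t^{1/\sigma}$. On that ball \eqref{slow} gives
$P(x-y',t/2)\ge cP(x-y,t)$ and $u(y',t/2)\ge c\,u(y,t)$. \qed

\noindent\emph{Remark.} The factor $\Phi$ in \eqref{liyau} is optimal, as
$u(x,t)=P(x-y,t)$ shows. It matters that the equation holds in all of $\R^N$:
the local Harnack inequality can fail for the operator \eqref{sum}; see
\cite{BC}.

\section{The problem with forcing}\label{sec:forcing}

\subsection{Existence}

For almost every $\tau$ we have $f(\cdot,\tau)\in L_\Phi$. For such $\tau$ the
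convolution $\cL P_s*f(\cdot,\tau)$ converges absolutely at every point and for
every $s>0$, by \eqref{deriv} and \eqref{slow}. Moreover $\int\cL P_s\,dx=0$,
because $m(0)=0$. At each time level we may thus subtract any constant from
$f$. Since $|\cL P_s|\le CP_s/s$, this yields
\begin{equation}\label{basic}
\big|\big(\cL P_s*f(\cdot,t-s)\big)(x)\big|\le\frac Cs\,\omega_f(Y,s),
\qquad Y=(x,t).
\end{equation}
Hence $v(Y)$ is well defined wherever $\cD f(Y)<\infty$, and $|v|\le C\cD f$.

\medskip

\noindent{\it Proof of Theorem~\ref{th:exist}.} By Theorem~\ref{th:hom} and
linearity, we only have to check that $v\in X_T$ satisfies \eqref{weak} with
$u_0=0$. Define $v_\varepsilon$ by restricting the integral in \eqref{duhamel}
to $s>\varepsilon$. By \eqref{basic} and dominated convergence,
$v_\varepsilon\to v$ in $X_T$.

Let $\zeta$ be a test function, extended by zero for $t\ge T$. Then
\[
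\cL P_s*(\partial_t\zeta-\cL\zeta)(\cdot,\tau+s)
=\partial_s\big(P_s*\cL\zeta(\cdot,\tau+s)\big).
\]
For $\varepsilon<s<T$ we have $|\cL P_s|*\Phi\le C_T\varepsilon^{-1}\Phi$, so
Fubini's theorem gives
\[
\int_{Q_T}v_\varepsilon(\partial_t\zeta-\cL\zeta)
=-\int_{Q_T}f(y,\tau)\,
\big(P_\varepsilon*\cL\zeta(\cdot,\tau+\varepsilon)\big)(y)\,dy\,d\tau.
\]
The last factor tends to $\cL\zeta(y,\tau)$ as $\varepsilon\to0$. By
Lemma~\ref{lem:op}(a) and \eqref{weight} it is bounded by a fixed multiple of
$\Phi(y)$. In the limit we obtain \eqref{weak}. \qed

\subsection{H\"older regularity}

Put $\vartheta=\min\{\sigma,1\}$. We first prove an inequality that applies to
any modulus of continuity. Measuring smoothness through mean oscillations at a
point is a classical idea; see \cite{DS}.

\begin{Proposition}\label{pro:two}
Let $f\in X_T$, and let $Y_i=(x_i,t_i)$, $i=1,2$, be points of $Q_T$ where
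$\cD f$ is finite. If $h=|Y_1-Y_2|_\sigma$, then
\[
|v(Y_1)-v(Y_2)|\le C\sum_{i=1}^2\int_0^{t_i}
\min\{1,hs^{-1/\sigma}\}^\vartheta\,\omega_f(Y_i,s)\,\frac{ds}s.
\]
\end{Proposition}

\noindent{\it Proof.} We may assume that $0\le t_1-t_2\le h^\sigma$. Write
\[
v(Y_i)=\int_0^{t_i}F_i(\tau)\,d\tau,\qquad
F_i(\tau)=\int\cL P(x_i-y,t_i-\tau)f(y,\tau)\,dy,
\]
and split the time integrals at $\tau_0=(t_1-2h^\sigma)_+\le t_2$.

\noindent(i) \emph{Recent times.} By \eqref{basic},
\[
\int_{\tau_0}^{t_i}|F_i(\tau)|\,d\tau
\le C\int_0^{\min\{t_i,2h^\sigma\}}\omega_f(Y_i,s)\,\frac{ds}s.
\]
In this range $\min\{1,hs^{-1/\sigma}\}^\vartheta\ge1/2$.

\noindent(ii) \emph{Earlier times.} Let $0<\tau<\tau_0$ and
$s=t_1-\tau>2h^\sigma$. A point $(z,s')$ on the segment joining $(x_1-y,s)$ and
$(x_2-y,t_2-\tau)$ satisfies $|z-(x_1-y)|\le s^{1/\sigma}$ and
$s/2\le s'\le s$. So $P(z,s')\le CP(x_1-y,s)$, by \eqref{slow}. The mean value
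theorem and \eqref{deriv} now give
\[
|\cL P(x_1-y,s)-\cL P(x_2-y,t_2-\tau)|
\le\frac Cs\Big(\frac h{s^{1/\sigma}}+\frac{h^\sigma}s\Big)P(x_1-y,s).
\]
Both kernels have zero integral in $y$, so any constant may be subtracted from
$f(\cdot,\tau)$. Therefore
\[
|F_1(\tau)-F_2(\tau)|\le\frac Cs\,(hs^{-1/\sigma})^\vartheta\,\omega_f(Y_1,s).
\]
Integration in $\tau$ completes the proof. \qed

\noindent{\it Proof of Theorem~\ref{th:reg}.} Note that
$\cD f(x,t)\le(\sigma/\alpha)t^{\alpha/\sigma}\cN_\alpha f(x,t)$. Part (i)
follows from Proposition~\ref{pro:two}, because
\[
\int_0^\infty\min\{1,hs^{-1/\sigma}\}^\vartheta s^{\alpha/\sigma}\,\frac{ds}s
=\sigma\Big(\frac1\alpha+\frac1{\vartheta-\alpha}\Big)h^\alpha.
\]
For the other two parts we choose $b=f(x,t-s)$ in the definition of
$\omega_f$. By \eqref{moment},
$\cN_\alpha f\le C\sup_t[f(\cdot,t)]_{C^\alpha(\R^N)}$, and (iii) follows.

In (ii), the change $f(x,t)\mapsto f(Rx,Tt)$ reduces matters to $T=R=1$. The
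integrability assumptions are preserved, by \eqref{slow}. Let $\bar w=\Phi*w$.
Again by \eqref{slow}, $\bar w$ is finite everywhere and
\begin{equation}\label{wbar}
\bar w(x')\le C\bar w(x)\quad\text{if }|x-x'|\le1,\qquad
\int\bar w\,\Phi=\int w\,P_2\le C\int w\,\Phi.
\end{equation}
If $z\in B_{1/2}(x)$, then $B_{1/2}(x)\subset B_1(z)$. So, at every time, the
supremum and the H\"older seminorm of $f$ on $B_{1/2}(x)$ are at most
$\inf_{B_{1/2}(x)}w\le C\bar w(x)$. For $Y=(x,t)$ this gives
\[
\omega_f(Y,s)\le C\bar w(x)\int|y|^\alpha P(y,s)\,dy
+\int_{|y|\ge1/2}P(y,s)\,|f(x-y,t-s)|\,dy.
\]
The first term is at most $Cs^{\alpha/\sigma}\bar w(x)$. In the second we use
that $|f(x-y,t-s)|\le w(x-z)$ for all $z\in B_{1/8}(y)$, and average over these
$z$. By Lemma~\ref{lem:op}(b), this term is at most
\[
C\int_{|z|\ge3/8}w(x-z)\int_{B_{1/8}(z)}P(y,s)\,dy\,dz\le Cs\,\bar w(x).
\]
Since $s\le s^{\alpha/\sigma}$, we have shown that
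$\cN_\alpha f(x,t)\le C\bar w(x)$, and the same bound follows for $\cD f$ and
$|v|$. Part (i) and \eqref{wbar} now give \eqref{local} and $\cD f\in X_T$.
\qed

\subsection{Optimality}\label{sec:sharp}

\emph{The kernel in \eqref{local}.} Let $T=1$, and suppose that \eqref{local}
holds with a function $\Psi\ge0$ in place of $P(\cdot,1)$. Take
$f(x,t)=\varphi(x)$, with $0\le\varphi\in C_c^\infty(B_1)$ fixed and
nontrivial. Then $v=\varphi-P_t*\varphi$ and $w\le C\one_{B_2}$. Letting
$t\to1$ and using \eqref{slow}, we get
\[
\Phi(x)\le C\,\Phi*\varphi(x)\le C\int_{B_2(x)}\Psi,\qquad|x|\ge1.
\]
Thus, for every operator $\cL$, the local averages of any admissible kernel
dominate $\Phi$.

\medskip

\noindent\emph{The exponent.} For every $\cL$, the three estimates of
Theorem~\ref{th:reg} fail when $\alpha=\vartheta$. Let $\partial=\partial_t$ if
$\sigma\le1$, and $\partial=\partial_{x_1}$ if $\sigma>1$. Choose
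$\psi\in C_c^\infty(\R^N\times(2^{-\sigma},1))$ with
$\iint\psi\,\partial\cL P=1$. For $T=2$ set
\[
f_n(x,t)=\sum_{j=1}^n2^{-j\vartheta}\psi\big(-2^jx,2^{j\sigma}(1-t)\big).
\]
At each time at most one term is nonzero. Hence $\sup|f_n|$ and
$\sup_t[f_n(\cdot,t)]_{C^{0,\vartheta}}$ are bounded uniformly in $n$. So is
$\cN_\vartheta f_n$. Indeed, after scaling, this amounts to
\[
\int P(y,s)\,|\psi(x-y,\tau)-\psi(x,\tau)|\,dy\le Cs^{\vartheta/\sigma},
\]
which holds if $\sigma\ne1$, because the difference is at most
$C\min\{|y|,1\}$ and $\int_{|y|>r}P_s\le C\min\{1,sr^{-\sigma}\}$. For
$\sigma=1$ we make no claim about $\cN_\vartheta f_n$, and in that case the
assertion of this paragraph is restricted to parts (ii) and (iii).

The corresponding functions $v_n$ are smooth near $(0,1)$. Since
$\partial\cL P(\rho y,\rho^\sigma s)
=\rho^{-N-\sigma-\vartheta}\,\partial\cL P(y,s)$, each term of $f_n$
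contributes exactly $1$ to $\partial v_n(0,1)$. Therefore
$[v_n]_{\vartheta;E}\ge|\partial v_n(0,1)|=n$ for every neighbourhood $E$ of
that point.

\end{document}
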